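\documentclass{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\On}{{\mathscr O}^{(n)}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\Ot}{{\mathscr O}^{(2)}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\cf}{cf}

\title[S{\l}upecki's theorem at singular cardinals]{S{\l}upecki's Theorem on Sets of Singular Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a set whose cardinality is a singular strong limit, for instance $\beth_\omega$, exactly one precomplete clone contains all unary operations, and we describe this clone. Thus S{\l}upecki's completeness theorem for finite sets, which has no analogue at any infinite regular cardinal, has one at these cardinals. The strong limit hypothesis cannot be dropped: the number of precomplete clones above the unary operations on $\aleph_\omega$ is independent of ZFC. Combined with known results on regular cardinals, our theorem determines this number for every infinite set in the constructible universe.
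\end{abstract}

\maketitle

\section{Background and the results}

For a set $X$, write $\On$ for the set of functions from $X^n$ to $X$, and put $\O=\bigcup_{n\geq1}\On$. By a \emph{clone} we mean a composition-closed subset of $\O$ containing the projections, and $\cl{\F}$ denotes the clone generated by $\F\subseteq\O$. A clone is \emph{proper} iff it differs from $\O$, and the maximal proper clones are called \emph{precomplete}. For $\F\subseteq\O^{(k)}$, the clone $\pol(\F)$ consists of the operations $f$ such that $f(g_1,\ldots,g_n)\in\F$ for all $g_1,\ldots,g_n\in\F$.

One of the oldest questions about clones asks which sets of operations generate $\O$ with the help of the unary operations. Every proper clone containing $\Oo$ lies in a precomplete one, so the question amounts to finding the precomplete clones above $\Oo$. For finite sets it was answered in 1939.

\begin{thm}[S{\l}upecki \cite{Slu}]\label{THM:finite}
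If $X$ is finite with at least three elements, then exactly one precomplete clone contains $\Oo$. It consists of the operations which depend on at most one variable or are not onto.
\end{thm}

Now let $X$ have infinite cardinality $\lambda$. If $\lambda$ is regular, then the answer depends on the partition properties of $\lambda$. Let $T_1$ be the set of those $f\in\Ot$ for which either all the functions $f(x,\cdot)$ or all the functions $f(\cdot,y)$ take fewer than $\lambda$ values. The principle $\Pr(\lambda)$ asserts that there is a symmetric function $c:\lambda^2\to\lambda$ with the following property: for every sequence $(a_i)_{i<\lambda}$ of pairwise disjoint non-empty finite subsets of $\lambda$ and every $\tau<\lambda$, there are $i<j$ such that $c$ has constant value $\tau$ on $a_i\times a_j$. It holds, for example, at all successors of uncountable regular cardinals.

\begin{thm}[Gavrilov \cite{Gav}, Davies--Rosenberg \cite{DR}, Goldstern--Shelah \cite{GS}]\label{THM:regular}
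Let $|X|=\lambda$ be infinite and regular.
\begin{enumerate}
\item $\pol(T_1)$ is a precomplete clone above $\Oo$, and its binary part is $T_1$.
\item If $\lambda=\aleph_0$ or $\lambda$ is weakly compact, then exactly two precomplete clones contain $\Oo$.
\item If $\Pr(\lambda)$ holds, then $2^{2^\lambda}$ precomplete clones contain $\Oo$.
\end{enumerate}
\end{thm}

Singular cardinals were left open in \cite{GS} and remained open in the survey \cite{GP}. To our knowledge, the precomplete clones above $\Oo$ have not been determined, or counted, for any singular cardinal. We determine them for all singular \emph{strong limit} cardinals, that is, all singular $\lambda$ with $2^\mu<\lambda$ for every $\mu<\lambda$. Under the generalized continuum hypothesis (GCH) these are all the singular cardinals.

\begin{defn}
Let $\mu$ be a cardinal. An operation $f\in\On$ is \emph{$\mu$-wide} iff there is a partition $\{1,\ldots,n\}=I\cup J$ such that $f$, regarded as a function on $X^I\times X^J$, is injective on some rectangle $A\times B$ with $|A|=|B|=\mu$. We call $f$ \emph{wide} iff it is $\mu$-wide for all $\mu<|X|$, and \emph{narrow} otherwise. The set of narrow operations is denoted by $\N$.
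\end{defn}

\begin{thm}\label{THM:main}
Let $|X|$ be a singular strong limit cardinal. Then $\N$ is a proper clone, and it is the greatest proper clone containing $\Oo$. In particular, exactly one precomplete clone contains $\Oo$, and $\cl{\Oo\cup\F}=\O$ holds iff some member of $\F$ is wide.
\end{thm}

So these sets behave like finite ones: whenever a set of operations generates $\O$ over $\Oo$, one of its members already does. The partition properties of the cofinality play no role. For example, there is only one precomplete clone above $\Oo$ on $\beth_{\omega_2}$, whereas on its cofinality $\aleph_2$ there are $2^{2^{\aleph_2}}$.

The central step is the following superposition theorem, which needs no assumption on cardinal arithmetic.

\begin{thm}\label{THM:wide}
Let $|X|$ be singular and let $f\in\O$ be wide. Then $\cl{\Oo\cup\{f\}}=\O$. In fact, every binary operation is given by a term built from unary operations and five occurrences of $f$.
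\end{thm}

This is false at every infinite regular $\lambda$. Indeed, a binary operation on $\lambda$ which is injective on $\{(x,y):x\leq y\}$ and constant elsewhere is wide, but it belongs to $T_1$.

The other half of Theorem \ref{THM:main} does depend on cardinal arithmetic. Without the strong limit hypothesis, the number of precomplete clones above $\Oo$ can be as large as the number of all clones.

\begin{thm}\label{THM:cohen}
Let $\lambda$ be an uncountable cardinal. After adding $2^\lambda$ Cohen reals, there are $2^{2^\lambda}$ precomplete clones above $\Oo$ on a set of cardinality $\lambda$.
\end{thm}

Cohen forcing preserves cardinals and cofinalities, and GCH makes $\aleph_\omega$ a strong limit. Hence we have:

\begin{cor}
If ZFC is consistent, then the number of precomplete clones above $\Oo$ on a set of cardinality $\aleph_\omega$ is consistently $1$, and consistently $2^{2^{\aleph_\omega}}$.
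\end{cor}

Together with the results on regular cardinals, Theorem \ref{THM:main} completes the count in the constructible universe.

\begin{cor}\label{COR:count}
For an infinite cardinal $\lambda$, let $N(\lambda)$ be the number of precomplete clones above $\Oo$ on a set of cardinality $\lambda$. Under GCH, $N(\lambda)=1$ iff $\lambda$ is singular. If $V=L$, then
$$
N(\lambda)=\begin{cases}
1&\text{if $\lambda$ is singular,}\\
2&\text{if $\lambda=\aleph_0$ or $\lambda$ is weakly compact,}\\
2^{2^\lambda}&\text{otherwise.}
\end{cases}
$$
\end{cor}

We leave open whether $N(\lambda)=1$ is possible for a singular $\lambda$ which is not a strong limit.

Our results also bear on precomplete clones closed under conjugation. Pinsker \cite{Pin06} proved that on an infinite set such clones contain all permutations. In view of \cite{Hei}, \cite{Pin05} and Theorem \ref{THM:regular}, this gave a list of them for countable and weakly compact $|X|$. On any infinite set, such a clone either contains $\Oo$ or equals $\pol(\G)$ for a proper submonoid $\G$ of $\Oo$ containing the permutations. Theorem \ref{THM:main} settles the first alternative at singular strong limits. Theorem \ref{THM:cohen} shows that at singular cardinals in general there may be $2^{2^{|X|}}$ such clones.

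\subsection{Notation}
From now on, $X$ is an infinite cardinal $\lambda$. A function on a product $A\times B$ is \emph{one-sided} iff it has the form $(a,b)\mapsto u(a)$ or the form $(a,b)\mapsto v(b)$.

An operation $f\in\On$ is $\mu$-wide iff there are sets $A,B$ of cardinality $\mu$ and one-sided functions $h_1,\ldots,h_n:A\times B\to X$ such that $f(h_1,\ldots,h_n)$ is injective. For the forward implication, use coordinate functions. For the converse, let $I$ be the set of those $k$ for which $h_k$ depends only on $a$, and let $J$ be its complement. The induced maps $A\to X^I$ and $B\to X^J$ must then be injective, and $f$ is injective on the product of their ranges.

For $g,h\in\Ot$ we say that $g$ \emph{determines} $h$ iff $g(x,y)=g(x',y')$ always implies $h(x,y)=h(x',y')$. This is equivalent to $h=w\circ g$ for some $w\in\Oo$.

If $p\in\Ot$ is injective, then nesting $p$ gives injective operations of all arities, so $\cl{\Oo\cup\{p\}}=\O$. This observation goes back to Sierpi\'nski \cite{Sie}. Thus a clone above $\Oo$ is proper iff it omits $p$, and by Zorn's lemma every proper clone above $\Oo$ extends to a precomplete one.

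\section{Wide operations: The proof of Theorem \ref{THM:wide}}

In this section $\lambda$ is singular and $\kappa=\cf(\lambda)$. Fix an increasing sequence $(\lambda_i)_{i<\kappa}$ of cardinals below $\lambda$ with supremum $\lambda$, such that
$$
\kappa\leq\lambda_0.
$$
This inequality is what distinguishes singular cardinals from regular limit cardinals: each of the sets $\lambda_i$ has room for the indices of all the others.

\begin{lem}\label{LEM:binary}
If $f\in\On$ is wide, then there are one-sided $h_1,\ldots,h_n\in\Ot$ such that the binary operation $f(h_1,\ldots,h_n)$ is wide.
\end{lem}
\begin{proof}
There are only finitely many partitions $\{1,\ldots,n\}=I\cup J$. So one of them witnesses that $f$ is $\mu$-wide for unboundedly many, and hence for all, $\mu<\lambda$. Both $I$ and $J$ are non-empty. Take bijections $\sigma:X\to X^I$ and $\tau:X\to X^J$. Then $(x,y)\mapsto f(\sigma(x),\tau(y))$ is as required.
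\end{proof}

\begin{lem}\label{LEM:blocks}
Let $F\in\Ot$ be wide. Then there are functions $u_i,v_i:\lambda_i\to X$, for $i<\kappa$, such that
$$
(i,x,y)\mapsto F(u_i(x),v_i(y))
$$
is injective on $\{(i,x,y): i<\kappa\text{ and }x,y<\lambda_i\}$.
\end{lem}
\begin{proof}
We use recursion on $i$. The set
$$
Z=\{F(u_j(x),v_j(y)):j<i\text{ and }x,y<\lambda_j\}
$$
of values used so far has cardinality at most $\kappa\cdot\lambda_i=\lambda_i$. Since $\lambda_i^+<\lambda$, there are $A,B\subseteq X$ of cardinality $\lambda_i^+$ such that $F$ is injective on $A\times B$. At most $\lambda_i$ points of this rectangle are mapped into $Z$. Removing their first coordinates from $A$ leaves a set $A'$ of cardinality $\lambda_i^+$ with $F[A'\times B]\cap Z=\emptyset$. Let $u_i:\lambda_i\to A'$ and $v_i:\lambda_i\to B$ be any injections.
\end{proof}

Thus $F$ can encode a pair $(x,y)$ once both arguments have been moved into a common block $i$. The difficulty is that the choice of $i$ depends on both arguments, so unary operations cannot make this move. We get around this by first encoding $x$ together with the index $i$, which can be done inside the block of $x$ itself.

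\begin{proof}[Proof of Theorem \ref{THM:wide}]
Put $\C=\cl{\Oo\cup\{f\}}$. Let $F\in\C$ be the binary operation given by Lemma \ref{LEM:binary}, and take $u_i,v_i$ as in Lemma \ref{LEM:blocks}. For $x\in X$ let $r(x)$ be the least $i<\kappa$ with $x<\lambda_i$, and set
$$
m(x,y)=\max\{r(x),r(y)\}.
$$
All values of $r$ and $m$ are below $\kappa$, so they lie in the domain of every $u_i$ and every $v_i$.

First, the operation
$$
d(x,y)=F\bigl(u_0(r(x)),v_0(r(y))\bigr)
$$
belongs to $\C$. By Lemma \ref{LEM:blocks}, both $r(x)$ and $r(y)$ can be recovered from $d(x,y)$. Therefore $d$ determines
$$
e(x,y)=v_{r(x)}(m(x,y)),
$$
and so $e\in\C$.

Next, $x\mapsto u_{r(x)}(x)$ is a unary operation, so $\C$ contains
$$
t(x,y)=F\bigl(u_{r(x)}(x),e(x,y)\bigr)=F\bigl(u_{r(x)}(x),v_{r(x)}(m(x,y))\bigr).
$$
By Lemma \ref{LEM:blocks}, both $x$ and $m(x,y)$ can be recovered from $t(x,y)$. Hence $t$ determines the operations
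$$
a(x,y)=u_{m(x,y)}(x)\qquad\text{and}\qquad b(x,y)=v_{m(x,y)}(x),
$$
which are defined everywhere because $x<\lambda_{m(x,y)}$. So $a,b\in\C$.

Finally, since $m(x,y)=m(y,x)$, the clone $\C$ contains
$$
p(x,y)=F\bigl(a(x,y),b(y,x)\bigr)=F\bigl(u_{m(x,y)}(x),v_{m(x,y)}(y)\bigr).
$$
A third application of Lemma \ref{LEM:blocks} shows that $p$ is injective. Hence $\C=\O$.

The terms for $F$, $d$ and $e$ use $f$ once, those for $t$, $a$ and $b$ use it twice, and the term for $p$ uses it five times. Every binary operation has the form $w\circ p$ with $w\in\Oo$, which proves the last assertion.
\end{proof}

\section{Narrow operations: The proof of Theorem \ref{THM:main}}

It remains to show that narrow operations are closed under composition when $\lambda$ is a strong limit. As in the treatment of weakly compact cardinals in \cite{GS}, we do this by passing to sets on which operations take a canonical form. The next lemma is a rectangular variant of the canonical partition theorems of Erd\H{o}s and Rado \cite{ER50} and Baumgartner \cite{Bau}.

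We derive it from the $\Delta$-system theorem \cite{ER60}, which reads as follows. If $\theta$ is infinite, $|B|=(2^\theta)^+$, and the sets $S_b$, $b\in B$, have cardinality at most $\theta$, then there are a set $R$ and $B'\subseteq B$ with $|B'|=|B|$ such that $S_b\cap S_{b'}=R$ for all distinct $b,b'\in B'$.

For an infinite cardinal $\mu$, write $\mu^*=(2^{\mu^+})^+$.

\begin{lem}\label{LEM:canonical}
Let $\mu$ be infinite, let $|A|=|B|=\mu^*$, and let $g:A\times B\to X$. Then there are $A'\subseteq A$ and $B'\subseteq B$ of cardinality $\mu$ such that $g$ is injective or one-sided on $A'\times B'$.
\end{lem}
\begin{proof}
Put $\theta=\mu^+$ and shrink $A$ to a set of cardinality $\theta$. For $b\in B$ let $S_b=g[A\times\{b\}]$. By the $\Delta$-system theorem we may assume that $S_b\cap S_{b'}=R$ for all distinct $b,b'\in B$, where $|R|\leq\theta$. To each $b$ assign the two sets
$$
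E_b=\{(a,a')\in A^2:g(a,b)=g(a',b)\},\quad
P_b=\{(a,z)\in A\times R:g(a,b)=z\}.
$$
There are at most $2^\theta$ possibilities for the pair $(E_b,P_b)$. Shrinking $B$ without changing its cardinality, we may assume that this pair has the same value $(E,P)$ for all $b\in B$. Here $E$ is an equivalence relation on $A$, and $P$ is a function from some $A_0\subseteq A$ to $R$.

If $|A_0|=\theta$, then we are done, since $g(a,b)=P(a)$ on $A_0\times B$. Otherwise $|A\sm A_0|=\theta$. As $\theta$ is regular, there is $A_1\subseteq A\sm A_0$ of cardinality $\theta$ whose elements are either all $E$-equivalent or pairwise inequivalent. In the first case, $g$ depends only on $b$ on $A_1\times B$. In the second case, each $g(\cdot,b)$ maps $A_1$ injectively into $S_b\sm R$. These sets are pairwise disjoint, so $g$ is injective on $A_1\times B$. In all cases, it remains only to pass to subsets of cardinality $\mu$.
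\end{proof}

\begin{prop}\label{PROP:clone}
If $\lambda$ is an uncountable strong limit cardinal, then $\N$ is a proper clone containing $\Oo$.
\end{prop}
\begin{proof}
An operation depending on at most one variable is not $2$-wide, so $\N$ contains $\Oo$ and the projections. An injective binary operation is wide, so $\N\neq\O$.

Let $f\in\N$ be $n$-ary and let $g_1,\ldots,g_n\in\N$ be $k$-ary. Choose an infinite $\mu_0<\lambda$ such that none of these operations is $\mu_0$-wide, and set $\mu_{j+1}=\mu_j^*$. Since $\lambda$ is a strong limit, $\mu_n<\lambda$. We claim that $f(g_1,\ldots,g_n)$ is not $\mu_n$-wide.

Suppose it is. Then there are sets $A,B$ of cardinality $\mu_n$ and one-sided functions $h_1,\ldots,h_k:A\times B\to X$ such that $f(g'_1,\ldots,g'_n)$ is injective, where $g'_j=g_j(h_1,\ldots,h_k)$. Apply Lemma \ref{LEM:canonical} to $g'_1,\ldots,g'_n$ in turn. This gives a decreasing sequence of rectangles such that the $j$-th has sides of cardinality $\mu_{n-j}$, and $g'_j$ is injective or one-sided on it. Injectivity is impossible, since it would make $g_j$ a $\mu_0$-wide operation.

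So all the $g'_j$ are one-sided on the last rectangle, whose sides have cardinality $\mu_0$. As $f(g'_1,\ldots,g'_n)$ is injective there, $f$ is $\mu_0$-wide. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By Proposition \ref{PROP:clone}, $\N$ is a proper clone containing $\Oo$. A clone which contains $\Oo$ and is not contained in $\N$ has a wide member, so it equals $\O$ by Theorem \ref{THM:wide}.
\end{proof}

\section{Cohen reals: The proof of Theorem \ref{THM:cohen}}

We use the method by which Goldstern and Shelah \cite{GS} proved Theorem \ref{THM:regular}(3): an injective binary operation is cut in two along a colouring, in many independent ways. Generic colourings take the place of the principle $\Pr(\lambda)$. They allow us to test terms on sets of size $\aleph_1$, so that $\lambda$ need not be regular. For the basic facts on Cohen forcing see \cite{Kun}.

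Let $\lambda$ be uncountable and let $\chi=2^\lambda$ in the ground model $V$. Let $G:\chi\times[\lambda]^{\leq2}\to\{0,1\}$ be generic over $V$ for the forcing with finite partial functions. This forcing adds $\chi$ Cohen reals and satisfies the countable chain condition. Counting nice names shows that $2^\lambda=\chi$ still holds in $V[G]$. We work in $V[G]$, and for $\xi<\chi$ we define a symmetric colouring of $X^2$ by
$$
c_\xi(x,y)=G(\xi,\{x,y\}).
$$

\begin{defn}
Let $\eta:\chi\to\{0,1\}$. An \emph{$\eta$-set} is a set of the form
$$
R=\{(a,b)\in A\times B: c_{\xi_k}(u_k(a),v_k(b))\neq\eta(\xi_k)\text{ for all }k<l\},
$$
where $A,B\subseteq\omega_1$ are uncountable, $l<\omega$, and for each $k<l$ we have $\xi_k<\chi$ and injections $u_k:A\to X$ and $v_k:B\to X$.
\end{defn}

The set $\omega_1\times\omega_1$ is an $\eta$-set. From a given $\eta$-set we obtain another one inside it by shrinking $A$ and $B$ to uncountable subsets, or by adding a further triple $(\xi,u,v)$.

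\begin{lem}\label{LEM:generic}
No one-sided operation is injective on an $\eta$-set.
\end{lem}
\begin{proof}
Let $R$ be as in the definition. Since the colourings are symmetric, the reflection of $R$ in the diagonal is an $\eta$-set too. It therefore suffices to find two points of $R$ with the same second coordinate.

Take a countably infinite $A_0\subseteq A$. By the countable chain condition, there is a countable $Z\subseteq\lambda$ in $V$ with the following two properties. First, $Z$ contains all the sets $u_k[A_0]$. Second, $A_0$ and the restrictions of the $u_k$ to $A_0$ belong to $V[G_0]$, where $G_0$ is the restriction of $G$ to $\chi\times[Z]^{\leq2}$. The rest of $G$ is generic over $V[G_0]$ for the finite partial functions on the remaining coordinates.

The $v_k$ are injective and $B$ is uncountable, so there is $b\in B$ with $v_k(b)\notin Z$ for all $k<l$. For $a\in A_0$ define a condition $q_a$ on the remaining coordinates by
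$$
q_a\bigl(\xi_k,\{u_k(a),v_k(b)\}\bigr)=1-\eta(\xi_k)\qquad(k<l).
$$
These requirements are consistent, because the value assigned to a coordinate depends only on its first entry. The family $(q_a)_{a\in A_0}$ lies in $V[G_0]$, since it is defined from objects of that model and finitely many ordinals.

As the $u_k$ are injective, each coordinate is in the domain of only finitely many $q_a$. So the domain of any condition is disjoint from that of $q_a$ for all but finitely many $a$. By genericity, $q_a\subseteq G$ for infinitely many $a\in A_0$, and $(a,b)\in R$ for each such $a$.
\end{proof}

Fix an injective $p\in\Ot$. For $\xi<\chi$ and $\varepsilon\in\{0,1\}$ let
$$
f_{\xi,\varepsilon}(x,y)=\begin{cases}p(x,y)&\text{if }c_\xi(x,y)=\varepsilon,\\0&\text{otherwise.}\end{cases}
$$
Define $s\in\Ot$ by $s(x,0)=s(0,x)=x$, and $s(x,y)=0$ if $x,y\neq0$. Then
\begin{equation}\label{EQ:glue}
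s(f_{\xi,0},f_{\xi,1})=p\qquad\text{for all }\xi<\chi.
\end{equation}
For $\eta:\chi\to\{0,1\}$ put
$$
\C_\eta=\cl{\Oo\cup\{s\}\cup\{f_{\xi,\eta(\xi)}:\xi<\chi\}}.
$$

\begin{lem}\label{LEM:terms}
Let $t\in\C_\eta$ be binary. Then every $\eta$-set contains an $\eta$-set on which $t$ agrees with a one-sided operation.
\end{lem}
\begin{proof}
We use induction on terms. The projections are one-sided, and the assertion is preserved when a unary operation is applied. So let $t=g(t_1,t_2)$, where $g$ is $s$ or some $f_{\xi,\eta(\xi)}$. Using the induction hypothesis twice, pass to an $\eta$-set $R\subseteq A\times B$ on which both $t_1$ and $t_2$ agree with one-sided operations. If these depend on the same variable, we are done.

Otherwise, on $R$ the value $t(a,b)$ is always $g(u(a),v(b))$ or always $g(v(b),u(a))$, for some $u,v\in\Oo$. Shrink $A$ and $B$ so that $u$ is constant or injective on $A$, and $v$ is constant or injective on $B$. If one of them is constant, we are again done. So assume that both are injective. After removing at most one point from each of $A$ and $B$, neither takes the value $0$.

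If $g=s$, then $t$ is now constantly $0$ on $R$. If $g=f_{\xi,\eta(\xi)}$, add the triple $(\xi,u,v)$ to those defining $R$. Since $c_\xi$ is symmetric, $t$ is constantly $0$ on the resulting $\eta$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:cohen}]
By Lemmas \ref{LEM:generic} and \ref{LEM:terms}, no $\C_\eta$ contains $p$. So each $\C_\eta$ extends to a precomplete clone. If $\eta\neq\eta'$, then $\C_\eta\cup\C_{\eta'}$ generates $\O$ by \eqref{EQ:glue}, so the precomplete clones obtained in this way are pairwise distinct. There are $2^\chi=2^{2^\lambda}$ of them, and this is also the number of all subsets of $\O$.
\end{proof}

\section{All infinite sets: The proof of Corollary \ref{COR:count}}

We collect the facts on regular cardinals needed to combine Theorems \ref{THM:regular} and \ref{THM:main}. The first is implicit in \cite{GS}.

\begin{lem}\label{LEM:two}
If $\lambda$ is regular, then $N(\lambda)\geq2$.
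\end{lem}
\begin{proof}
Let $t\in\cl{\Oo\cup\{\max\}}$ be binary. By induction on terms, there are finitely many one-sided operations $h_1,\ldots,h_k$ such that $t(x,y)$ is always one of the values $h_j(x,y)$. So $t$ takes at most $kn$ values on a finite square of side $n$, and is not injective. Hence $\Oo\cup\{\max\}$ lies in a precomplete clone. This clone differs from $\pol(T_1)$, because $\max\notin T_1$.
\end{proof}

The second is Galvin's diagonal construction \cite{Gal}, which we spell out in the version with $\lambda$ colours.

\begin{lem}\label{LEM:galvin}
If $\mu$ is infinite and $\lambda=\mu^+=2^\mu$, then $\Pr(\lambda)$ holds.
\end{lem}
\begin{proof}
List as $(\A_\gamma)_{\gamma<\lambda}$ all families of $\mu$ pairwise disjoint non-empty finite subsets of $\lambda$. We define $c(\alpha,\beta)=c(\beta,\alpha)$ for $\alpha\leq\beta$ by recursion on $\beta$.

At stage $\beta$, consider the triples $(\gamma,\tau,b)$ such that $\gamma,\tau<\beta$, the set $b\subseteq\beta$ is finite, $\bigcup\A_\gamma\subseteq\beta$, and the family
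$$
\A(\gamma,\tau,b)=\{a\in\A_\gamma:c[a\times b]\subseteq\{\tau\}\}
$$
has cardinality $\mu$. There are at most $\mu$ such triples. In $\mu$ steps, choose $\mu$ members of $\A(\gamma,\tau,b)$ for each triple, so that all chosen sets are pairwise disjoint. This is possible since fewer than $\mu$ points have been used at any step. Put $c(\alpha,\beta)=\tau$ if $\alpha$ lies in a set chosen for $(\gamma,\tau,b)$, and $c(\alpha,\beta)=0$ for all other $\alpha\leq\beta$.

Let $(a_i)_{i<\lambda}$ and $\tau$ be as in the definition of $\Pr(\lambda)$. Take $\gamma$ with $\A_\gamma=\{a_i:i<\mu\}$, and then $j\geq\mu$ such that $a_j$ lies above $\gamma$, $\tau$ and all elements of $\bigcup\A_\gamma$. By induction, $\A(\gamma,\tau,b)$ has cardinality $\mu$ for every initial segment $b$ of $a_j$. Taking $b=a_j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:count}]
Under GCH every singular cardinal is a strong limit, so the first assertion follows from Theorem \ref{THM:main} and Lemma \ref{LEM:two}.

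Assume $V=L$, so that GCH holds. By Theorem \ref{THM:regular}, it remains to verify $\Pr(\lambda)$ for every uncountable regular $\lambda$ which is not weakly compact. Lemma \ref{LEM:galvin} does this for successor cardinals, so we may assume $\lambda>\aleph_1$. By a theorem of Jensen \cite{Jen}, in $L$ every uncountable regular cardinal which is not weakly compact has a non-reflecting stationary subset. By a theorem of Rinot \cite{Rin}, every regular $\lambda>\aleph_1$ with such a subset satisfies $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\aleph_0)$. This is the principle $\Pr(\lambda)$ with the extra requirement that one of the two finite sets lie entirely below the other.
\end{proof}

\end{document}
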